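\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0mm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NS}{\mathrm{NS}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ADR}{\mathrm{AD}_{\mathbb R}}
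\newcommand{\HPC}{\mathrm{HPC}}
\newcommand{\treg}{\Theta_{\mathsf{reg}}}
\newcommand{\TIS}{T_{\mathrm{IS}}}
\newcommand{\TNS}{T_{\mathrm{NS}}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Pw}[1]{\mathcal P_{\omega_1}(#1)}
\newcommand{\HH}{\mathrm H}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Los}{\L o\'s}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ot}{ot}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step~#1. #2}\par\nobreak\smallskip\noindent\ignorespaces}

\begin{document}

\title{Dense restrictions of the nonstationary ideal\\ in forcing extensions of Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

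\begin{abstract}
Mohammadpour and Sargsyan forced $\ZFC+\GCH$ over a minimal Nairian model so that $\Pw\kappa$ carries a normal, fine, $\kappa$-dense ideal for every uncountable regular $\kappa$. From the same hypotheses, we make these ideals restrictions of the nonstationary ideal. In our extension, the nonstationary ideal on $\omega_1$ is $\omega_1$-dense below a dense family of stationary sets, and for every regular $\kappa\geq\omega_2$ there is a projective stationary $T_\kappa\subseteq\Pw\kappa$ with $\Pow(T_\kappa)/\NS\cong\RO(\Col(\omega,\kappa))$. The sets $T_\kappa$ form a tower whose forcing is the L\'evy collapse. We also show that $\GCH$ refutes the natural next step: for no regular $\kappa\geq\omega_2$ is the nonstationary ideal $\kappa$-dense below a dense family of stationary sets. Together with a theorem of Matsubara and Shelah, this shows that under $\GCH$ both kinds of density hold in our model at every cardinal where they can hold.
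\end{abstract}

\section{Introduction}

A dense ideal makes a small cardinal behave like a large one after the least possible amount of forcing. An axiom asserting that such an ideal exists does not say which ideal it is. The most demanding answer is that it should be the nonstationary ideal, restricted to a stationary set. We show that this demand can be met at all uncountable regular cardinals at once, by forcing over a Nairian model.

Let $\treg$ be the theory $\ZF+\ADR+{}$``$\Theta$ is regular'', and let $\HPC$ be Steel's Hod Pair Capturing \cite{Steel}. In a model of $\treg+V=L(\Pow(\R))$, consider the sets of rank less than $\xi$ that are hereditarily ordinal definable from bounded countable sequences of ordinals below $\xi$. If they form a model of $\ZF$, it is called a \emph{Nairian model}. These models were introduced by Blue, Larson, and Sargsyan \cite{BLS,BLS2}. We refer to \cite[Section~1]{MS} for the definition of a \emph{minimal} Nairian model. Everything we need about such models is quoted in Subsection~\ref{sub:model}.

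The theory $\TIS$ of \cite{MS} is $\ZFC$ plus the following statement. For each regular $\kappa\geq\omega_1$, some normal, fine, uniform, precipitous ideal on $\Pw{\kappa^\omega}$ is $|\kappa^\omega|$-dense, and its generic embeddings $j:V\to M$ have critical point $\omega_1$ and satisfy $j[\kappa]\in M$ and $M^\omega\subseteq M$.

\begin{theorem}[Mohammadpour, Sargsyan \cite{MS}]\label{thm:MS}
Assume $\treg+\HPC+V=L(\Pow(\R))$. Every minimal Nairian model has a class forcing extension satisfying $\TIS+\GCH$.
\end{theorem}

Eskew \cite{Eskew16} had earlier obtained $\kappa$-dense ideals on $\Pw\kappa$ for all regular $\kappa$ from a super-almost-huge cardinal. In both constructions the ideals are derived from generic embeddings, and neither identifies them with the nonstationary ideal. At $\omega_1$ more is known.

\begin{theorem}[Woodin, unpublished; see {\cite[Section~1]{ASTWZ}}]\label{thm:woodin}
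If $\treg$ is consistent, then so is $\ZFC+\CH$ together with the statement that every stationary subset of $\omega_1$ has a stationary subset $E$ such that $\NS\rest E$ is $\omega_1$-dense.
\end{theorem}

Here, for a stationary $T\subseteq\Pw\kappa$, the ideal $\NS\rest T$ consists of the sets whose intersection with $T$ is nonstationary, and $\Pow(T)/\NS$ is its quotient algebra. Following Feng and Jech \cite{FJ}, we call $T$ \emph{projective stationary} if $\{z\in T:z\cap\omega_1\in S\}$ is stationary for every stationary $S\subseteq\omega_1$.

\begin{definition}\label{def:TNS}
The theory $\TNS$ is $\ZFC$ plus the following two statements.
\begin{enumerate}[label=(\arabic*)]
\item Every stationary subset of $\omega_1$ has a stationary subset $E$ such that $\NS\rest E$ is $\omega_1$-dense.
\item For every regular $\kappa\geq\omega_2$, there is a projective stationary $T_\kappa\subseteq\Pw\kappa$ such that $\NS\rest T_\kappa$ is $\kappa$-dense.
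\end{enumerate}
\end{definition}

Under $\GCH$, this theory implies $\TIS$. Our main result has the hypotheses of Theorem~\ref{thm:MS} and a conclusion that includes those of both theorems above.

\begin{maintheorem}
Assume $\treg+\HPC+V=L(\Pow(\R))$. Every minimal Nairian model has a class forcing extension satisfying $\TNS+\GCH$. In this extension the sets $T_\kappa$ can be chosen together with isomorphisms
\[
\Phi_\kappa:\Pow(T_\kappa)/\NS\longrightarrow\RO(\Col(\omega,{\leq}\kappa))
\]
such that, for all regular $\nu,\kappa$ with $\omega_2\leq\nu<\kappa$ and all $A\subseteq\Pw\nu$,
\begin{equation}\label{eq:coherence}
\Phi_\kappa(\{z\in T_\kappa:z\cap\nu\in A\})=\Phi_\nu(A\cap T_\nu).
\end{equation}
\end{maintheorem}

Consequently, $\TNS+\GCH$ is consistent relative to a Woodin limit of Woodin cardinals. We know of no earlier model, from any hypothesis, in which a restriction of the nonstationary ideal on $\Pw\kappa$ is $\kappa$-dense for some $\kappa\geq\omega_2$.

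One would like to have clause (1) of Definition~\ref{def:TNS} at every uncountable cardinal. Under $\GCH$, Matsubara and Shelah \cite{MatSh} rule out even clause (2) at singular cardinals. Our second result rules out clause (1) at all regular cardinals above $\omega_1$.

\begin{theorem}[$\ZFC+\CH$]\label{thm:obstruction}
Let $\kappa\geq\omega_2$ be regular with $\kappa^{<\kappa}=\kappa$. If $\NS\rest T$ is $\kappa$-dense for some stationary $T\subseteq\Pw\kappa$, then there is a stationary $S\subseteq\Pw\kappa$ on which no normal, fine, $\kappa^+$-saturated ideal concentrates.
\end{theorem}

To prove the Main Theorem we force over the model of Theorem~\ref{thm:MS}. At each regular $\kappa$ we add $T_\kappa$ generically and destroy the stationarity of its null subsets, while extending master conditions. This general method goes back to Woodin and Foreman \cite{Foreman83}; see also Foreman and Komj\'ath \cite{FK} and Eskew \cite{Eskew20}. Gitik \cite{Gitik}, Krueger \cite{Krueger}, and Usuba \cite{Usuba} used it to obtain saturated restrictions of the nonstationary ideal on $\Pow_\nu(\lambda)$, starting with a supercompact $\nu$.

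Two points need attention here. First, the iteration adds $\kappa^+$ subsets of $\kappa$, and the target model of the embedding has to contain each of them. We therefore let the target grow with the iteration, using factor maps between the generic ultrapowers of the Nairian model (Section~\ref{sec:compare}). Second, the club filter on $\kappa$ is $\kappa$-complete, whereas our ideals are only countably complete. So we cannot simply shoot a club through $\kappa$ for each null set. We attach a function $t_\xi$ to the $\xi$th club, and this makes the coordinates outside the range of the embedding harmless (Section~\ref{sec:shoot}). Section~\ref{sec:forcing} joins the cardinals together, Section~\ref{sec:obstruction} proves Theorem~\ref{thm:obstruction}, and Section~\ref{sec:main} draws the conclusions.

\section{Basics}

\subsection{Notation and ideals}

Stronger conditions are smaller. A poset is \emph{$\kappa$-closed} if descending sequences of length less than $\kappa$ have lower bounds. We let $\bC_\kappa=\Col(\omega,{\leq}\kappa)$ be the poset of finite partial functions $c$ on $(\kappa+1)\times\omega$ with $c(\nu,n)<\nu$. For $\nu<\kappa$ we regard $\RO(\bC_\nu)$ as a complete subalgebra of $\RO(\bC_\kappa)$. We identify $\Pw{\omega_1}$ with its club subset $\omega_1$. The following facts are standard; see \cite{ForemanHB}.

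\begin{fact}[$\ZFC$]\label{fact:standard}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[label=(\alph*)]
\item A separative poset of size $\kappa$ that makes $\kappa$ countable has a dense subset isomorphic to a dense subset of $\Col(\omega,\kappa)$. Any two such posets have isomorphic dense subsets.
\item A normal, fine, $\kappa^+$-saturated ideal on $\Pw\kappa$ is precipitous. Its generic embeddings $j:V\to M$ have critical point $\omega_1$, the identity function represents $j[\kappa]$, and $M$ is closed under countable sequences in the extension.
\item Every club in $\Pw\kappa$ contains all the countable sets closed under some function $F:\kappa^{<\omega}\to\kappa$.
\end{enumerate}
\end{fact}

\begin{lemma}[$\ZF$]\label{lem:amalgam}
Let $\langle r_n:n<\omega\rangle$ and $\langle r'_n:n<\omega\rangle$ be descending sequences in a countably closed iteration. Suppose that each $r'_n$ belongs to an initial segment of the iteration and extends the restriction of $r_n$ to that segment. Then the two sequences have a common lower bound.
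\end{lemma}
\begin{proof}
Replacing the restriction of $r_n$ by $r'_n$ gives a greatest lower bound of $r_n$ and $r'_n$. These greatest lower bounds form a descending sequence.
\end{proof}

\subsection{The model of Mohammadpour and Sargsyan}\label{sub:model}

Until the end of Section~\ref{sec:forcing}, fix a minimal Nairian model $N$ in a model of $\treg+\HPC+V=L(\Pow(\R))$. Then $N\models\ZF+\DC+\ADR$ \cite[Theorem~2.41]{MS}. For every uncountable $X\in N$, there is exactly one normal fine measure $\mu_X$ on $\Pw X$ in $N$; uniqueness is due to Goldberg and Sargsyan \cite[Theorem~4.2]{GS}. In particular, if $X\subseteq X'$, then $\sigma\mapsto\sigma\cap X$ projects $\mu_{X'}$ to $\mu_X$.

By a \emph{base} we mean $\R=\omega^\omega$ or one of the sets $\kappa_\alpha^\omega$, where $\kappa_\alpha$ belongs to the $\Theta$-sequence of $N$ \cite[Definition~2.15]{MS}. Let $X$ be a base and $p\in X^{<\omega}$. In $N$, a set $A\subseteq X^\omega$ is \emph{weakly comeager below $p$} if, for $\mu_X$-almost every $\sigma$, it contains a comeager subset of $\{f\in\sigma^\omega:p\subseteq f\}$. If $e:\omega\to X$ is $N$-generic for $\Col(\omega,X)$, then $\mu_X/e$ is the family of sets in $N$ that are weakly comeager below an initial segment of $e$.

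\begin{fact}[\cite{MS}]\label{fact:ultrapower}
The family $\mu_X/e$ is an $N$-ultrafilter. Its ultrapower, formed with functions in $N$, is well-founded and satisfies \Los's theorem. Let $j_e:N\to M_e$ be the resulting embedding into a transitive class. Then $M_e$ is closed under countable sequences in $N[e]$, and the identity function represents $j_e\circ e$. For $B\in N$ with $B\subseteq\Pw X$, we have $B\in\mu_X$ if and only if $j_e[X]\in j_e(B)$.
\end{fact}

This combines Lemmas~3.10, 3.13, 3.15, Propositions~3.20, 3.21, the proof of Lemma~4.7, Theorem~6.2, and Corollary~6.8 of \cite{MS}.

Let $\bA$ be the class iteration used in \cite[Section~5]{MS}, namely $\Col(\omega_1,\R)$ followed by the iteration of \cite{BLS2} that forces Choice. Let $K\subseteq\bA$ be $N$-generic, and put $W=N[K]$.

\begin{fact}[\cite{MS}]\label{fact:W}
The model $W$ satisfies $\ZFC+\GCH$, has no inaccessible cardinals, and has no new countable sequences of elements of $N$. For each uncountable regular cardinal $\kappa$ of $W$, there are a base $X_\kappa$ and a countably closed initial segment $\bA_\kappa$ of $\bA$, with induced generic $K_\kappa$, such that:
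\begin{enumerate}[label=(\alph*)]
\item in $N$, the poset $\bA_\kappa$ is a surjective image of $X_\kappa$;
\item in $N[K_\kappa]$, we have $|X_\kappa|=\kappa$;
\item every $\kappa$-sequence of elements of $N[K_\kappa]$ that lies in $W$ lies in $N[K_\kappa]$.
\end{enumerate}
Both $X_\kappa$ and $\bA_\kappa$ increase with $\kappa$, and $\bA_{\omega_1}=\Col(\omega_1,\R)$.
\end{fact}

These statements are established in \cite[Section~5]{MS}. See Lemmas~5.3--5.5 and~5.9 there, and the proof of Lemma~5.10, where $N[K_\kappa]$ is called $W_1$. By (c), we have $\HH(\kappa^+)^W\subseteq N[K_\kappa]$. We use $N$ and $K$ as predicates over $W$. Since $K$ well-orders every rank initial segment of $N$, it defines a global well-order of $W$, which we use to make choices in class-length recursions.

\section{Comparing generic ultrapowers}\label{sec:compare}

We first show that the embeddings $j_e$ form a commuting system.

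\begin{lemma}\label{lem:factor}
Let $X\subseteq X'$ be bases. Suppose that $e:\omega\to X$ and $e':\omega\to X'$ are $N$-generic and that $e\in N[e']$. Then there is a unique elementary embedding $k:M_e\to M_{e'}$ such that $k\circ j_e=j_{e'}$.
\end{lemma}
\begin{proof}
Write $j=j_{e'}$. The sequence $j\circ e$ belongs to $M_{e'}$ by countable closure. Any $k$ as in the statement sends $j_e\circ e$ to $j\circ e$, so it must be given by $k([F])=j(F)(j\circ e)$. By \Los's theorem, this formula defines an elementary embedding provided that
\begin{equation}\label{eq:derived}
A\in\mu_X/e\quad\Longrightarrow\quad j\circ e\in j(A).
\end{equation}

Let $A$ be weakly comeager below $p\subseteq e$. Fix a $\Col(\omega,X')$-name $\tau\in N$ for $e$, and fix $p'\subseteq e'$ forcing that $\tau$ is $N$-generic and extends $p$. For $q\leq p'$, consider the set of $v\in X^{<\omega}$ such that some $q'\leq q$ forces $v\subseteq\tau$. This set contains all extensions of some $u\in X^{<\omega}$. Otherwise its complement would be a dense set in $N$ that $q$ forces $\tau$ to miss. Thus the following statement holds for $\sigma=X'$.
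\begin{enumerate}
\item[$(*)$] We have $p'\in\sigma^{<\omega}$, and for every $q\leq p'$ in $\sigma^{<\omega}$ there is $u\in(\sigma\cap X)^{<\omega}$ such that every $v\supseteq u$ in $(\sigma\cap X)^{<\omega}$ is forced into $\tau$ by some $q'\leq q$ in $\sigma^{<\omega}$.
\end{enumerate}
By elementarity, the image of $(*)$ under $j$ holds of $j[X']$. So $(*)$ holds for $\mu_{X'}$-almost every $\sigma$. Since $\mu_{X'}$ projects to $\mu_X$, for almost every $\sigma$ the set $A$ is also comeager in $\{f\in(\sigma\cap X)^\omega:p\subseteq f\}$.

Fix $\sigma$ with both properties. Choose dense open sets $D_n\subseteq(\sigma\cap X)^{<\omega}$, consisting of sequences of length at least $n$, such that $A$ contains every $\omega$-sequence that extends $p$ and has an initial segment in each $D_n$. By $(*)$, for each $n$ the conditions in $\sigma^{<\omega}$ that force some element of $D_n$ into $\tau$ are dense below $p'$ in $\sigma^{<\omega}$. For $f\in(X')^\omega$, let $\tau^f$ be the union of the finite sequences that initial segments of $f$ force into $\tau$. We have shown that $\tau^f\in A$ for comeager many $f\in\sigma^\omega$ extending $p'$.

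Hence $\{f:\tau^f\in A\}\in\mu_{X'}/e'$. The function $f\mapsto\tau^f$ represents $j(\tau)^{j\circ e'}=j\circ e$, and \eqref{eq:derived} follows.
\end{proof}

We call $k$ a \emph{factor map}. By uniqueness, factor maps commute. If $X=X'$ and $N[e]=N[e']$, then $k$ is invertible and hence is the identity. So $j_e$ depends only on $X$ and on the model $N[e]$. Note also that $k(j_e[x])=j_{e'}[x]$ whenever $x\subseteq N$ is countable in $N[e]$.

\begin{lemma}\label{lem:small}
Let $\kappa$ be an uncountable regular cardinal of $W$. Suppose that $\bB\in\HH(\kappa^+)^W$ makes $\kappa$ countable, and let $b\subseteq\bB$ be $W$-generic. Then $N[K_\kappa][b]=N[e]$ for some $N$-generic $e:\omega\to X_\kappa$, and $M_e$ is closed under countable sequences in $W[b]$.
\end{lemma}
\begin{proof}
In $N$, fix a surjection $c:X_\kappa\to\bA_\kappa$. Define $\pi:\Col(\omega,X_\kappa)\to\bA_\kappa$ by $\pi(\emptyset)=1$ and
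\[
\pi(u^\frown x)=\begin{cases}c(x)&\text{if }c(x)\leq\pi(u),\\ \pi(u)&\text{otherwise.}\end{cases}
\]
This is a projection. Its quotient $\pi^{-1}[K_\kappa]$ has size $\kappa$ in $N[K_\kappa]$ and makes $\kappa$ countable. By Fact~\ref{fact:standard}(a), the separative quotients of $\pi^{-1}[K_\kappa]$ and $\bB$ have isomorphic dense subsets in $W$. The isomorphism lies in $N[K_\kappa]$ by Fact~\ref{fact:W}(c). So $b$ induces a generic $e$ for $\pi^{-1}[K_\kappa]$, and $e$ is $N$-generic with $N[e]=N[K_\kappa][b]$.

Given a countable sequence of elements of $M_e$ in $W[b]$, choose representing functions $F_n\in N$. The sequence $\langle F_n:n<\omega\rangle$ has a $\bB$-name in $W$ that is coded by a $\kappa$-sequence of elements of $N[K_\kappa]$. So it lies in $N[e]$. The given sequence then lies in $N[e]$, and hence in $M_e$.
\end{proof}

\section{Shooting clubs below master conditions}\label{sec:shoot}

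In this section we treat a single cardinal, in the following setting.
\begin{enumerate}[label=(S\arabic*)]
\item $\kappa$ is an uncountable regular cardinal of $W$.
\item $\bP\in\HH(\kappa^+)^W$ is a countably closed poset that preserves cofinalities and $\GCH$. It is trivial if $\kappa=\omega_1$.
\item $J\subseteq\bP$ is $W$-generic, and $W'=W[J]$.
\end{enumerate}

\subsection{The iteration}

Work in $W'$. Fix functions $t_\xi:\kappa\to\kappa$, for $\xi<\kappa^+$, any two of which agree only on a bounded set. Let $L=\{0\}$ if $\kappa>\omega_1$, and let $L$ be the set of even ordinals below $\omega_2$ if $\kappa=\omega_1$. A \emph{label} for a nonzero limit ordinal $\delta<\kappa$ is a pair $(z,h)$ such that $z$ is a countable cofinal subset of $\delta$, the set $z\cap\omega_1$ is an ordinal, and $h$ is a countable subset of $\bC_\kappa$.

We define posets $\bQ_\alpha$, for $\alpha\leq\kappa^+$, from ordinals $i(\xi)\in L\cap\xi$ and nice $\bQ_\xi$-names $\dot B_\xi$ for subsets of $\kappa$, where $\xi\in\kappa^+\setminus L$. These data will be chosen in Proposition~\ref{prop:level}. A condition in $\bQ_\alpha$ is a function $p$ with $\dom(p)\subseteq\alpha$ and $|\dom(p)|<\kappa$ such that:
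\begin{enumerate}[label=(Q\arabic*)]
\item if $i\in\dom(p)\cap L$, then $p(i)$ is a function on an ordinal below $\kappa$ whose value at each $\delta$ is either $\emptyset$ or a label for $\delta$;
\item if $\xi\in\dom(p)\setminus L$, then $p(\xi)$ is a closed bounded subset of $\kappa$, and $p\rest\xi$ forces that $p(\xi)\cap\dot B_\xi=\emptyset$.
\end{enumerate}
We put $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\xi)$ end-extends $p(\xi)$ for every $\xi\in\dom(p)$. Restriction shows that $\bQ_\alpha$ is a regular suborder of $\bQ_\beta$ for $\alpha<\beta$.

A generic filter adds a function $F_i$ on $\kappa$ at each $i\in L$, and a closed set $C_\xi$ disjoint from $B_\xi$ at each $\xi\notin L$. Put
\[
E_i=\{\delta:F_i(\delta)\neq\emptyset\},\qquad F_i(\delta)=(z^i_\delta,h^i_\delta)\ \text{ for }\delta\in E_i,\qquad T^i=\{z^i_\delta:\delta\in E_i\}.
\]
If $\kappa=\omega_1$, then $z^i_\delta=\delta$ and $T^i=E_i$. Our only standing requirement on the names is that it be forced that
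\begin{equation}\label{eq:B}
B_\xi\subseteq\{\delta\in E_{i(\xi)}:z^{i(\xi)}_\delta\text{ is closed under }t_\xi\}.
\end{equation}

A condition $p$ is \emph{flat of height $\eta$} if $\dom(p(i))=\eta+1$ for all $i\in\dom(p)\cap L$, and if $\max p(\xi)=\eta$ and $i(\xi)\in\dom(p)$ for all $\xi\in\dom(p)\setminus L$.

\begin{lemma}\label{lem:flat}
Let $\alpha\leq\kappa^+$.
\begin{enumerate}[label=(\alph*)]
\item Every condition in $\bQ_\alpha$ has flat extensions of arbitrarily large height. In particular, each $C_\xi$ is a club in $\kappa$.
\item Every descending sequence of fewer than $\kappa$ flat conditions has a flat lower bound. If their heights have supremum $\eta$ and no maximum, the bound can be chosen with value $\emptyset$ at $\eta$ in all of its coordinates in $L$.
\item $|\bQ_\alpha|\leq\kappa$ for $\alpha<\kappa^+$, and $\bQ_{\kappa^+}$ has size $\kappa^+$ and is $\kappa^+$-c.c.
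\end{enumerate}
\end{lemma}
\begin{proof}
(a) Close the domain under $\xi\mapsto i(\xi)$, and choose $\eta$ above all the ordinals mentioned in the values of the condition. Extend each coordinate in $L$ to $\eta+1$ using the value $\emptyset$, and add $\eta$ to every other coordinate. By induction on $\xi$, the restriction of the result to $\xi$ is a condition. For $\xi\notin L$ in the domain, it forces $\eta\notin E_{i(\xi)}$ and hence $\eta\notin B_\xi$.

(b) Take coordinatewise unions. If the heights have no maximum, also put $\emptyset$ at $\eta$ in the coordinates in $L$, and add $\eta$ to the other coordinates. The same induction shows that the result is a condition.

(c) The sizes follow from $\GCH$. Two conditions that agree on their common domain are compatible, so the $\Delta$-system lemma gives the chain condition.
\end{proof}

\subsection{Master conditions}

Let $\alpha<\kappa^+$, let $H_\alpha\subseteq\bQ_\alpha$ be $W'$-generic, and let $g\subseteq\bC_\kappa$ be $W'[H_\alpha]$-generic. By Lemma~\ref{lem:small}, the model $N[K_\kappa][J][H_\alpha][g]$ determines an embedding
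\[
j_\alpha:N\longrightarrow M_\alpha,
\]
and $M_\alpha$ is closed under countable sequences in $W'[H_\alpha][g]$. When we pass from $\alpha$ to a later stage $\beta$, we always move elements of $M_\alpha$ to $M_\beta$ by the factor map. We suppress this map from the notation, and write $j$ and $M$ for $j_\alpha$ and $M_\alpha$. The objects
\[
s=j[\kappa],\qquad\gamma=\sup s,\qquad j[g]
\]
belong to $M$ and are respected by the factor maps. Since $s$ is countable in $M$, we have $\gamma<j(\kappa)$, and $(s,j[g])$ is a label for $\gamma$.

By Fact~\ref{fact:W}(c) and the use of nice names,
\[
\HH(\kappa^+)^{W'}\subseteq N[K_\kappa][J]\qquad\text{and}\qquad\HH(\kappa^+)^{W'[H_\alpha]}\subseteq N[K_\kappa][J][H_\alpha].
\]
So we can choose names in $N$ and form the iterations
\[
\bS=\bA_\kappa*\dot\bP\qquad\text{and}\qquad\bS_\alpha=\bS*\dot\bQ_\alpha^{\mathrm{flat}},
\]
where $\bQ_\alpha^{\mathrm{flat}}$ is the set of flat conditions. Their generic filters are $G=K_\kappa*J$ and $G_\alpha=G*H_\alpha$. We work below a condition of $G$ that forces the properties of the names that we use. Then $\bS_\alpha$ is countably closed in $N$. Any two names for the same object are forced to be equal by a condition in the generic filter, so below $j[G]$ the choice of names is immaterial.

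\begin{definition}
A \emph{master condition at stage $\alpha$} is a lower bound $m\in j(\bS_\alpha)$ of $j[G_\alpha]$. Any $M$-generic filter containing $m$ lifts $j$ to $N[G_\alpha]$, so we can speak of what $m$ forces about $j(x)$ for $x\in N[G_\alpha]$.

We call $m$ \emph{blank} if it forces $j(F_i)(\gamma)=\emptyset$ for all $i\in L\cap\alpha$. For $i\in L\cap\alpha$, we call $m$ \emph{$i$-good} if it forces $j(F_i)(\gamma)=(s,j[g])$ and forces $j(F_{i'})(\gamma)=\emptyset$ for all other $i'\in L\cap\alpha$.
\end{definition}

In $W'[H_\alpha][g]$, the filter $G_\alpha$ is generated by a descending $\omega$-sequence, whose image under $j$ lies in $M$. So master conditions exist, and Lemma~\ref{lem:flat}(b) gives blank ones.

\begin{lemma}\label{lem:extend}
Let $i\in L$.
\begin{enumerate}[label=(\alph*)]
\item A blank master condition at stage $i$ has an $i$-good extension at stage $i+1$.
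\item Let $m$ be $i$-good at stage $\alpha$. If $\alpha\in L$, or if $m$ forces $\gamma\notin j(B_\alpha)$, then $m$ has an $i$-good extension at stage $\alpha+1$.
\item Let $\beta\in(i,\kappa^+)$ be a limit ordinal. Suppose that $\langle m_\alpha:i<\alpha<\beta\rangle\in W'[H_\beta][g]$ is descending and that each $m_\alpha$ is $i$-good at stage $\alpha$. Then some $i$-good master condition at stage $\beta$ extends every $m_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part let $\beta$ be the new stage, and work with $M=M_\beta$. We start from a condition $(r,\dot q)$ with $r$ below $j[G]$. Let $G^*\subseteq j(\bS)$ be $M$-generic with $r\in G^*$, lift $j$ to $j:N[G]\to M[G^*]$, and let $q$ be the value of $\dot q$. Countable sequences of names lie in $M$, so $M[G^*]$ contains an enumeration of $j[H_\beta]$. It is enough to find in $M[G^*]$ a condition $q'\leq q$ in $j(\bQ_\beta)$ that is below $j[H_\beta]$ and forces the required values at $\gamma$. We can then extend $q'$ to a flat condition, and extend $r$ to force these properties of a name for it.

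For (a) and (b), let $(r,\dot q)$ be the given condition and let $\beta=\alpha+1$, where $\alpha=i$ in (a). Let $u=\bigcup\{j(p(\alpha)):p\in H_\beta,\ \alpha\in\dom(p)\}$. We obtain $q'$ from $q$ by adding the single coordinate $j(\alpha)$. If $\alpha\in L$, then $u$ is a function on $\gamma$. We extend it at $\gamma$ by $(s,j[g])$ in (a) and by $\emptyset$ in (b). If $\alpha\notin L$, then $u$ is a club in $\gamma$, and we use $u\cup\{\gamma\}$. Condition (Q2) holds for $u$ because $q\leq j(p\rest\alpha)$ for every $p\in H_\beta$, and it holds for $\gamma$ by hypothesis.

For (c), the given sequence is countable and so belongs to $M$. Let $(r,\dot q)$ be a lower bound in $j(\bS_\beta)$. Put $\beta^*=\sup j[\beta]$. Replacing $q$ by $q\rest\beta^*$, we may assume that $\dom(q)\subseteq\beta^*$. Then $q$ forces the required values at $\gamma$, and $q\leq j(p)\rest\beta^*$ for every $p\in H_\beta$. It remains to deal with the set
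\[
d=\bigcup_{p\in H_\beta}\dom(j(p))\setminus\beta^*.
\]
This set has size less than $j(\kappa)$ and is disjoint from the range of $j$. If $\kappa=\omega_1$, then $\dom(j(p))=j[\dom(p)]$, so $d$ is empty and we are done.

Suppose that $\kappa>\omega_1$. Then $L=\{0\}$ and $i=0$. Extend $q$ to $q'$ by putting, for $\xi\in d$,
\[
q'(\xi)=\{\gamma\}\cup\bigcup\{j(p)(\xi):p\in H_\beta,\ \xi\in\dom(j(p))\}.
\]
This set is closed, because every member of $H_\beta$ has flat extensions in $H_\beta$ of arbitrarily large height. We check (Q2) by induction on $\xi\in d$. The condition $q'\rest\xi$ extends every $j(p)\rest\xi$, so it forces that $q'(\xi)\cap\gamma$ is disjoint from $j(\dot B)_\xi$. It also forces that the label at $\gamma$ is $(s,j[g])$. By \eqref{eq:B}, it is therefore enough to show that $s$ is not closed under $j(t)_\xi$. Here $j(\dot B)$ and $j(t)$ denote the images of the sequences $\langle\dot B_\zeta:\zeta\in\beta\setminus L\rangle$ and $\langle t_\zeta:\zeta<\beta\rangle$, which lie in $N[G]$.

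Choose $p\in H_\beta$ with $\xi\in j(\dom(p))$. Since $|\dom(p)|<\kappa$, there is $\nu<\kappa$ such that $\zeta\mapsto t_\zeta(\nu)$ is injective on $\dom(p)$. Suppose that $j(t)_\xi(j(\nu))=j(\nu')$ for some $\nu'<\kappa$. By elementarity, some $\zeta\in\dom(p)$ has $t_\zeta(\nu)=\nu'$, and by injectivity $\xi=j(\zeta)$. This is impossible, as $\xi\in d$. Hence $j(t)_\xi(j(\nu))\notin s$.
\end{proof}

At $\omega_1$, determinacy lets us aim a master condition at any stationary set. The argument is in the spirit of Solovay's proof that the club filter on $\Pw\R$ is an ultrafilter \cite{Solovay}.

\begin{lemma}\label{lem:game}
Suppose that $\kappa=\omega_1$ and that $S\subseteq\omega_1$ is stationary in $W'[H_\alpha]$. Then some master condition at stage $\alpha$ forces $\gamma\in j(S)$.
\end{lemma}
\begin{proof}
Here $\gamma=\omega_1^W$. Let $\dot S\in N$ be an $\bS_\alpha$-name for $S$. The poset $\bS_\alpha$ has a dense subset that is a surjective image of $\R$ in $N$, namely the pairs $(a,\dot q_\nu)$, where $a\in\Col(\omega_1,\R)$ and $\dot q_\nu$ names the $\nu$th flat condition in a fixed enumeration of length $\omega_1$. We use only conditions from this set.

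For a condition $r$, define a game $\mathcal G_r$ in $N$. The players alternately play pairs $(r_n,\nu_n)$ with $r\geq r_0\geq r_1\geq\cdots$ and $\nu_n<\omega_1$. Player II wins if some lower bound of the $r_n$ forces $\sup_n\nu_n\in\dot S$. The moves can be coded by reals, so these games are determined. By density, there are $r\in G_\alpha$ and a winning strategy $\Sigma\in N$ such that either $\Sigma$ is a strategy for II in $\mathcal G_r$, or $\Sigma$ is a strategy for I in one of these games and opens with the condition $r$.

The opponent of $\Sigma$ can keep the play inside $G_\alpha$. Indeed, suppose that the last condition played (or $r$, at the start) is in $G_\alpha$. Let $r'\in G_\alpha$ extend it, and let $\nu<\omega_1$. The conditions that $\Sigma$ plays in reply to moves $(r'',\nu)$ with $r''\leq r'$ form a set in $N$ that is dense below $r'$. So one of them lies in $G_\alpha$.

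Suppose that $\Sigma$ is a strategy for I. In $W'[H_\alpha]$, take a countable $Y\prec\HH(\theta)$, for a large $\theta$, with $\Sigma,G_\alpha\in Y$ and $\delta=Y\cap\omega_1\in S$. Build a run by $\Sigma$ whose moves lie in $Y$, whose conditions lie in $G_\alpha$, and whose ordinals are cofinal in $\delta$. This run belongs to $N$. By countable closure and genericity, $G_\alpha$ contains a lower bound of its conditions, and we may take this bound to force $\delta\in\dot S$. So II wins the run, a contradiction.

Thus $\Sigma$ is a strategy for II. In $W'[H_\alpha][g]$, build a run by $\Sigma$ whose conditions generate $G_\alpha$ and whose ordinals are cofinal in $\gamma$. Applying $j$ to each move gives a run by $j(\Sigma)$, which belongs to $M$ and has the same ordinals. Since II wins this run, some lower bound of $j[G_\alpha]$ forces $\gamma\in j(\dot S)$.
\end{proof}

\subsection{The ideals at one cardinal}

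\begin{proposition}\label{prop:level}
If $\kappa>\omega_1$, fix in $W'$ a $\bC_\kappa$-name for a master condition $m$ at stage $0$. We can choose the ordinals $i(\xi)$, the names $\dot B_\xi$, and $(\bQ_\alpha\times\bC_\kappa)$-names for conditions $m^i_\alpha$, where $i\in L$ and $i<\alpha<\kappa^+$, so that the following hold in $W'[H]$ for every generic $H\subseteq\bQ_{\kappa^+}$.
\begin{enumerate}[label=(\alph*)]
\item It is forced by $\bC_\kappa$ that $m^i_\alpha$ is $i$-good at stage $\alpha$, that these conditions descend with $\alpha$, and that they extend $m$ if $\kappa>\omega_1$.
\item For each $i\in L$ and $A\subseteq\Pw\kappa$, there is $\alpha$ such that $\bC_\kappa$ forces that $m^i_\alpha$ decides ``$s\in j(A)$''.
\item For each $i\in L$, the map
\[
\Phi^i(A)=\bigl\|\exists\alpha\ m^i_\alpha\Vdash s\in j(A)\bigr\|_{\RO(\bC_\kappa)}
\]
is a Boolean homomorphism from $\Pow(\Pw\kappa)$ onto $\RO(\bC_\kappa)$ with kernel $\NS\rest T^i$.
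\item If $\kappa=\omega_1$, then every stationary subset of $\omega_1$ has stationary intersection with some $T^i$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:flat}(c), every subset of $\kappa$ or of $\Pw\kappa$ in $W'[H]$ has a nice $\bQ_\alpha$-name for some $\alpha<\kappa^+$, and there are only $\kappa^+$ such names. By the usual bookkeeping, at stage $\alpha$ we are handed a $\bQ_\alpha$-name for a set $A_\alpha\subseteq\Pw\kappa$ and, if $\alpha\notin L$, an ordinal $i(\alpha)\in L\cap\alpha$. We arrange that in $W'[H]$ every pair $(i,A)$ is $(i(\alpha),A_\alpha)$ for some $\alpha\notin L$. If $\kappa=\omega_1$, we also arrange that every $A$ is $A_\alpha$ for some $\alpha\in L$.

We describe the recursion in terms of generic filters. The names are chosen in $W'$ by the maximum principle. At limit stages, we apply Lemma~\ref{lem:extend}(c) to each sequence already begun. Suppose that $m^i_\alpha$ is given for all $i\in L\cap\alpha$.

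\emph{Case 1: $\alpha\in L$.} We first choose a blank master condition at stage $\alpha$. If $\kappa>\omega_1$, then $\alpha=0$, and we take $m$. If $\kappa=\omega_1$, let $D_\alpha\in W'[H_\alpha]$ be a diagonal union of the sets $E_i$ for $i\in L\cap\alpha$. If $A_\alpha\setminus D_\alpha$ is stationary in $W'[H_\alpha]$, use Lemma~\ref{lem:game} to choose a master condition forcing $\gamma\in j(A_\alpha\setminus D_\alpha)$. This condition is blank, since each $E_i\setminus D_\alpha$ is countable. Otherwise take any blank master condition. Now Lemma~\ref{lem:extend}(a) gives $m^\alpha_{\alpha+1}$, and Lemma~\ref{lem:extend}(b) gives $m^i_{\alpha+1}$ for $i\in L\cap\alpha$.

\emph{Case 2: $\alpha\notin L$.} Put $i=i(\alpha)$. Replace $m^i_\alpha$ by an extension in $j(\bS_\alpha)$ that decides ``$s\in j(A_\alpha)$''. If $\bC_\kappa$ forces over $W'[H_\alpha]$ that the decision is negative, let
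\[
B_\alpha=\{\delta\in E_i:z^i_\delta\in A_\alpha\text{ and }z^i_\delta\text{ is closed under }t_\alpha\}.
\]
Otherwise let $B_\alpha=\emptyset$. Then \eqref{eq:B} holds, and $m^i_\alpha$ forces $\gamma\notin j(B_\alpha)$. For the other $i'\in L\cap\alpha$, the condition $m^{i'}_\alpha$ forces $\gamma\notin j(E_i)$, and so it too forces $\gamma\notin j(B_\alpha)$. Thus Lemma~\ref{lem:extend}(b) extends all the sequences to stage $\alpha+1$.

This completes the recursion, and (a) and (b) hold. A decision, once made, persists to later stages by the elementarity of the factor maps. So $\Phi^i$ is a Boolean homomorphism.

To see that $\Phi^i$ is onto, let $U\subseteq\bC_\kappa$, and put $A=\{z^i_\delta:\delta\in E_i,\ h^i_\delta\cap U\neq\emptyset\}$. At all sufficiently late stages, $m^i_\alpha$ forces that $s\in j(A)$ if and only if $j[g]\cap j(U)\neq\emptyset$, that is, if and only if $g\cap U\neq\emptyset$. Hence $\Phi^i(A)$ is the supremum of $U$.

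Next we compute the kernel. Suppose that $A\cap T^i$ is nonstationary. Choose $F:\kappa^{<\omega}\to\kappa$ such that no member of $A\cap T^i$ is closed under $F$. Once $A$ and $F$ have appeared, $m^i_\alpha$ forces that $s$ belongs to $j(T^i)$ and is closed under $j(F)$. So $\Phi^i(A)=0$. Conversely, suppose that $\Phi^i(A)=0$, and let $(i,A)=(i(\alpha),A_\alpha)$. The decision at stage $\alpha$ was negative for every $g$, so $B_\alpha$ was defined by the displayed formula. Club many $z\in\Pw\kappa$ are closed under $t_\alpha$ and satisfy $\sup z\in C_\alpha$. No such $z$ lies in $A\cap T^i$, since otherwise $\sup z\in B_\alpha\cap C_\alpha$. This proves (c).

For (d), let $S\subseteq\omega_1$ be stationary in $W'[H]$, say $S=A_\alpha$ with $\alpha\in L$. If $S\setminus D_\alpha$ was stationary in $W'[H_\alpha]$, then $\Phi^\alpha(S)=1$, so $S\cap T^\alpha$ is stationary by (c). Otherwise $S\cap D_\alpha$ is stationary in $W'[H]$, and Fodor's lemma gives $i\in L\cap\alpha$ such that $S\cap E_i$ is stationary.
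\end{proof}

\section{Forcing a tower of dense ideals over minimal Nairian models}\label{sec:forcing}

We now prove the Main Theorem, in three steps.

\step{1}{The class iteration.}
Over $W$, define an iteration with full supports that is nontrivial exactly at the uncountable regular cardinals. Let $\bP_\kappa$ be its part below $\kappa$, let $J_\kappa\subseteq\bP_\kappa$ be generic, and put $W_\kappa=W[J_\kappa]$. The iterand at $\kappa$ is the flat part of the poset $\bQ_{\kappa^+}$ given by Proposition~\ref{prop:level}, applied with $\bP=\bP_\kappa$ and $W'=W_\kappa$. For $\kappa\geq\omega_2$, the initial master condition $m=m^\kappa$ will be specified in Step~2. We write $m^{\kappa,i}_\alpha$ for the resulting conditions.

By Lemma~\ref{lem:flat}, the iterand at $\kappa$ is $\kappa$-closed and $\kappa^+$-c.c., and has size $\kappa^+$. Since $W$ has no inaccessible cardinals, our supports are Easton supports. Counting nice names, we see inductively that $\bP_\kappa\in\HH(\kappa^+)^W$ for every regular $\kappa$. Moreover, $\bP_{\kappa^+}$ is $\kappa^+$-c.c., and the rest of the iteration is $\kappa^+$-closed. The usual arguments for reverse Easton iterations show that the iteration and its initial segments preserve $\ZFC$, cofinalities, and $\GCH$. In particular, (S2) holds at every stage.

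\step{2}{Passing to the next cardinal.}
Let $\kappa\geq\omega_2$ be regular, and let $g\subseteq\bC_\kappa$ be $W_\kappa$-generic. Let $j:N\to M$ be the embedding determined by $N[K_\kappa][J_\kappa][g]$. Let $i_g$ be the $g(\omega_2,0)$th even ordinal. The \emph{earlier conditions} are the conditions $m^{\omega_1,i_g}_\alpha$, followed by the conditions $m^\nu$ and $m^{\nu,0}_\alpha$ for regular $\nu\in[\omega_2,\kappa)$. Those belonging to a cardinal $\nu$ are evaluated using $g\cap\bC_\nu$ and moved to $M$ by Lemma~\ref{lem:factor}. All of them can be regarded as elements of $j(\bA_\kappa*\dot\bP_\kappa)$. By induction they form a descending sequence, which is countable in $W_\kappa[g]$ and so belongs to $M$.

\begin{claim}\label{clm:next}
Some lower bound $m^\kappa\in j(\bA_\kappa*\dot\bP_\kappa)$ of $j[K_\kappa*J_\kappa]$ extends all the earlier conditions.
\end{claim}
\begin{proof}
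Choose a cofinal $\omega$-subsequence $\langle(a_n,\dot p_n):n<\omega\rangle$ of the earlier conditions, where $(a_n,\dot p_n)$ belongs to the cardinal $\nu_n$. If $\kappa$ is the successor of a singular cardinal, choose it so that $(a_n,\dot p_n)=m^{\nu_n}$. Each $a_n\in j(\bA_{\nu_n})$ is below $j[K_{\nu_n}]$. Apply Lemma~\ref{lem:amalgam} in $M$ to the $a_n$ and to the image of a descending $\omega$-sequence that generates $K_\kappa$. This gives $a\in j(\bA_\kappa)$ below $j[K_\kappa]$ and below every $a_n$.

Let $K^*\ni a$ be $M$-generic, lift $j$ to $N[K_\kappa]$, and let $p_n$ be the value of $\dot p_n$. As in Lemma~\ref{lem:extend}, it suffices to find in $M[K^*]$ a common lower bound of the $p_n$ and $j[J_\kappa]$.

Suppose that $\kappa=\nu^+$ with $\nu$ regular. Since $|\bP_\nu|\leq\nu$, every condition in $\bP_\kappa$ is equivalent to a condition in $\bP_\nu*\dot\bQ_\alpha^{\mathrm{flat}}$ for some $\alpha<\kappa$. So any lower bound of the $p_n$ is below $j[J_\kappa]$, and one exists by countable closure. Suppose instead that $\kappa$ is the successor of a singular cardinal. Then $p_n\in j(\bP_{\nu_n})$ is below $j[J_{\nu_n}]$. Apply Lemma~\ref{lem:amalgam} to the $p_n$ and to the image of a descending $\omega$-sequence that generates $J_\kappa$.
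\end{proof}

We use a $\bC_\kappa$-name for such an $m^\kappa$ in Step~1. This completes the definition of the iteration.

\step{3}{The ideals in the final model.}
The iteration above $\kappa$ adds no subsets of $\kappa$, and $|\Pw\kappa|=\kappa$. So the conclusions of Proposition~\ref{prop:level} at $\kappa$ remain true in the final model. At $\kappa=\omega_1$, parts (c) and (d) give clause (1) of Definition~\ref{def:TNS}.

For regular $\kappa\geq\omega_2$, let $T_\kappa$ and $\Phi_\kappa$ be the set $T^0$ and the map $\Phi^0$ constructed at $\kappa$. By part (c), $T_\kappa$ is stationary, and $\Phi_\kappa$ induces an isomorphism from $\Pow(T_\kappa)/\NS$ onto $\RO(\bC_\kappa)$. In particular, $\NS\rest T_\kappa$ is $\kappa$-dense.

For regular $\nu<\kappa$ and $A\subseteq\Pw\nu$, put $A^\kappa=\{z\in\Pw\kappa:z\cap\nu\in A\}$. Since $j[\kappa]\cap j(\nu)=j[\nu]$, every master condition at $\kappa$ forces that
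\[
j[\kappa]\in j(A^\kappa)\quad\Longleftrightarrow\quad j[\nu]\in j(A).
\]
By part (b), one of the earlier conditions decides the right-hand side, and $m^\kappa$ extends that condition. For $\nu\geq\omega_2$, this gives $\Phi_\kappa(A^\kappa)=\Phi_\nu(A)$, which is \eqref{eq:coherence}.

Finally, let $S\subseteq\omega_1$ be stationary. By parts (c) and (d) at $\omega_1$, there are $i$ and $c\in\bC_{\omega_1}$ with $c\leq\Phi^i(S)$. Extend $c$ to $c'\in\bC_\kappa$ by choosing $c'(\omega_2,0)$ so as to force $i_g=i$. The equivalence above gives $c'\leq\Phi_\kappa(S^\kappa)$. Hence $S^\kappa\cap T_\kappa$ is stationary, and $T_\kappa$ is projective stationary. This proves the Main Theorem.\qed

\section{A stationary set without saturated ideals}\label{sec:obstruction}

In this section we work in $\ZFC$ and prove Theorem~\ref{thm:obstruction}. Assume $\CH$, let $\kappa\geq\omega_2$ be regular with $\kappa^{<\kappa}=\kappa$, and suppose that $\NS\rest T$ is $\kappa$-dense.

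Let $\langle F_\nu:\nu<\kappa\rangle$ enumerate all functions $\rho^{<\omega}\to\kappa$ with $\rho<\kappa$. By intersecting $T$ with a club, we may assume that every $y\in T$ is nonempty, has no largest element, and is closed under $F_\nu$ for all $\nu\in y$. Write $z\lhd y$ if $z$ is a proper cofinal subset of $y$, and put
\[
S=\{z\in\Pw\kappa:\exists y\in T\ (z\lhd y)\}.
\]

\begin{lemma}\label{lem:Sstat}
The set $S$ is stationary.
\end{lemma}
\begin{proof}
Fix $F:\kappa^{<\omega}\to\kappa$. We use a well-known game; see Veli\v ckovi\'c \cite{Vel}. For $\delta<\omega_1$, let player I play $\alpha_n<\kappa$ and let player II respond with $\beta_n\in(\alpha_n,\kappa)$. Player II wins if the $F$-closure of $\{\beta_n:n<\omega\}$ meets $\omega_1$ in a subset of $\delta$. The game is closed for II and hence determined.

Suppose that I has a winning strategy $\Sigma_\delta$ for every $\delta<\omega_1$. Since $\kappa>\omega_1$ is regular, there is an increasing sequence $\langle\beta_n:n<\omega\rangle$ of ordinals below $\kappa$, each closed under all the $\Sigma_\delta$. Choose $\delta$ above all the countable ordinals in the $F$-closure of this sequence. Then II defeats $\Sigma_\delta$ by playing the $\beta_n$, a contradiction. So II has a winning strategy for some $\delta$.

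Let $j:V\to M$ be a generic embedding for $\NS\rest T$. In the extension $\kappa$ is countable, so I can play a cofinal sequence against this strategy. The $F$-closure of the responses is a cofinal set $z\subseteq\kappa$ that omits $\delta$. Then $j[z]\in M$ is closed under $j(F)$, and $j[z]\lhd j[\kappa]\in j(T)$. By elementarity, $S$ has a member closed under $F$.
\end{proof}

The next lemma says that countably many members of $S$ below each $y$ never add up to a stationary set.

\begin{lemma}\label{lem:diag}
Suppose that $w_n(y)\lhd y$ for all $y\in T$ and $n<\omega$. Then there are $F:\kappa\to\kappa$ and a club $C\subseteq\Pw\kappa$ such that, for $y\in T\cap C$, none of the sets $w_n(y)$ is closed under $F$.
\end{lemma}
\begin{proof}
Let $\{Y_\xi:\xi<\kappa\}$ be a dense family of stationary subsets of $T$. We go through the pairs $(\xi,n)$ in a recursion of length $\kappa$, defining one value of $F$ at each step. At the step for $(\xi,n)$, let $\rho<\kappa$ be above all the arguments used so far. If $\rho\in y\in Y_\xi$, then $w_n(y)$ contains an ordinal $\nu\geq\rho$ and omits an ordinal $\nu'\in y$. By normality, the same $\nu$ and $\nu'$ work for stationarily many $y\in Y_\xi$. Put $F(\nu)=\nu'$. At the end, extend $F$ arbitrarily to $\kappa$.

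For each $n$, the set of $y\in T$ such that $w_n(y)$ is closed under $F$ contains no $Y_\xi$ modulo $\NS$. So it is nonstationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that a normal, fine, $\kappa^+$-saturated ideal concentrates on $S$, and let $j:V\to M$ be one of its generic embeddings. The forcing preserves $\kappa^+$, so $j(\omega_1)\leq\kappa^+$. Since $j[\kappa]\in j(S)$, there is $y^*\in j(T)$ with $j[\kappa]\lhd y^*$.

We first show that $y^*\in j(C)$ for every club $C\subseteq\Pw\kappa$ in $V$. Let $F:\kappa^{<\omega}\to\kappa$ be in $V$, and let $a$ be a finite sequence from $y^*$. As $j[\kappa]$ is cofinal in $y^*$, there is $\rho<\kappa$ with $a\in j(\rho)^{<\omega}$. Choose $\nu$ such that $F_\nu=F\rest\rho^{<\omega}$. Since $j(\nu)\in y^*\in j(T)$, the set $y^*$ is closed under $j(F_\nu)$. So $j(F)(a)\in y^*$, and Fact~\ref{fact:standard}(c) applies.

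Using $\CH$, enumerate $\{z:z\lhd y\}$ as $\langle w(y,\zeta):\zeta<\omega_1\rangle$ for each $y\in T$. Then $j[\kappa]=j(w)(y^*,\eta)$ for some $\eta<j(\omega_1)\leq\kappa^+$. In $V$, fix a surjection $b:\kappa\to\eta+1$, and put $h(y)=\ot(b[y])$. Since $j[\kappa]\subseteq y^*$,
\[
j(h)(y^*)\geq\ot\bigl(j(b)[j[\kappa]]\bigr)=\ot(j[\eta+1])>\eta.
\]
Let $\langle w_n(y):n<\omega\rangle$ enumerate the countable family $\{w(y,\zeta):\zeta<h(y)\}$. Then $j[\kappa]=j(w_n)(y^*)$ for some $n$. Take $F$ and $C$ from Lemma~\ref{lem:diag}. Since $y^*\in j(T\cap C)$, the set $j[\kappa]$ is not closed under $j(F)$. This is absurd.
\end{proof}

\section{The main theorems}\label{sec:main}

We first record that the Main Theorem implies Theorem~\ref{thm:MS}.

\begin{proposition}
The theory $\TNS+\GCH$ implies $\TIS$.
\end{proposition}
\begin{proof}
Let $\kappa\geq\omega_1$ be regular, and let $\NS\rest T$ be $\kappa$-dense on $\Pw\kappa$. This ideal is normal and fine. It is uniform, because sets of size less than $\kappa$ are nonstationary. Fact~\ref{fact:standard}(b) gives the remaining properties. A bijection between $\kappa$ and $\kappa^\omega$ transfers the ideal to $\Pw{\kappa^\omega}$.
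\end{proof}

\begin{theorem}
If $\ZFC$ with a Woodin limit of Woodin cardinals is consistent, then so is $\TNS+\GCH$.
\end{theorem}
\begin{proof}
By a result of Sargsyan, quoted as unpublished in the proof of \cite[Theorem~7.3]{MS}, the hypotheses of the Main Theorem and the existence of a minimal Nairian model are jointly consistent relative to this large cardinal.
\end{proof}

The next theorem shows that neither clause of $\TNS$ can be extended to further cardinals.

\begin{theorem}[$\ZFC+\GCH$]\label{thm:optimal}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}[label=(\alph*)]
\item If $\NS\rest T$ is $\lambda$-dense for some stationary $T\subseteq\Pw\lambda$, then $\lambda$ is regular.
\item If every stationary subset of $\Pw\lambda$ contains such a $T$, then $\lambda=\omega_1$.
\end{enumerate}
Under $\TNS$, both converses hold.
\end{theorem}
\begin{proof}
Matsubara and Shelah \cite[Theorem~1]{MatSh} proved that if $\lambda$ is a singular strong limit cardinal, then no restriction of the nonstationary ideal on $\Pw\lambda$ to a stationary set is precipitous. With Fact~\ref{fact:standard}(b), this gives (a). Part (b) follows from (a) and Theorem~\ref{thm:obstruction}. The converses are contained in Definition~\ref{def:TNS}.
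\end{proof}

At singular cardinals, the coherence of the sets $T_\kappa$ provides a dense tower in place of a dense ideal.

\begin{corollary}
In the model of the Main Theorem, let $\lambda$ be a singular cardinal. The ideals $\NS\rest T_\kappa$, for regular $\kappa\in[\omega_2,\lambda)$, form a precipitous tower whose forcing is equivalent to $\Col(\omega,{<}\lambda)$. In particular, this tower is $\lambda$-dense.
\end{corollary}
\begin{proof}
By \eqref{eq:coherence}, the ideals project to one another, and the direct limit of their quotients is $\bigcup_{\kappa<\lambda}\RO(\bC_\kappa)$. The poset $\Col(\omega,{<}\lambda)$ is dense in this union. A generic filter for it extends, in a further forcing extension, to a generic filter for $\bC_{\lambda^+}$. By \eqref{eq:coherence} again, the ultrapower by the tower embeds into the resulting generic ultrapower for $\NS\rest T_{\lambda^+}$, which is well-founded.
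\end{proof}

\begin{remark}
Theorem~\ref{thm:optimal} concerns only the nonstationary ideal. We have not determined whether some other normal, fine ideal on $\Pw\lambda$ can be $\lambda$-dense for a singular $\lambda$. Nor have we removed $\HPC$ or minimality, although they enter the proof only through the results quoted in Subsection~\ref{sub:model}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASTWZ} D.~Adolf, G.~Sargsyan, N.~Trang, T.~M. Wilson, and M.~Zeman, \emph{Ideals and strong axioms of determinacy}, J. Amer. Math. Soc. 37 (2024), 1203--1273; arXiv:2111.06220.

\bibitem{BLS} D.~Blue, P.~B. Larson, and G.~Sargsyan, \emph{Nairian models}, arXiv:2501.18958.

\bibitem{BLS2} D.~Blue, P.~B. Larson, and G.~Sargsyan, \emph{The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals}, arXiv:2602.13077.

\bibitem{Eskew16} M.~Eskew, \emph{Dense ideals and cardinal arithmetic}, J. Symb. Log. 81 (2016), 789--813; arXiv:1901.01160.

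\bibitem{Eskew20} M.~Eskew, \emph{Local saturation and square everywhere}, J. Math. Log. 20 (2020); arXiv:1901.02821.

\bibitem{FJ} Q.~Feng and T.~Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. 58 (1998), 271--283.

\bibitem{Foreman83} M.~Foreman, \emph{More saturated ideals}, in: Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983, 1--27.

\bibitem{ForemanHB} M.~Foreman, \emph{Ideals and generic elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 885--1147.

\bibitem{FK} M.~Foreman and P.~Komj\'ath, \emph{The club guessing ideal: commentary on a theorem of Gitik and Shelah}, J. Math. Log. 5 (2005), 99--147.

\bibitem{Gitik} M.~Gitik, \emph{Nonsplitting subset of $\Pow_\kappa(\kappa^+)$}, J. Symb. Log. 50 (1985), 881--894.

\bibitem{GS} G.~Goldberg and G.~Sargsyan, \emph{Measures in Nairian models, I}, arXiv:2610.19088.

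\bibitem{Krueger} J.~Krueger, \emph{Destroying stationary sets}, Israel J. Math. 147 (2005), 285--328.

\bibitem{MatSh} Y.~Matsubara and S.~Shelah, \emph{Nowhere precipitousness of the non-stationary ideal over $\Pow_\kappa\lambda$}, J. Math. Log. 2 (2002), 81--89; arXiv:math/0102045.

\bibitem{MS} R.~Mohammadpour and G.~Sargsyan, \emph{Dense ideals in forcing extensions of Nairian models}, arXiv:2611.28226.

\bibitem{Solovay} R.~M. Solovay, \emph{The independence of DC from AD}, in: Large Cardinals, Determinacy and Other Topics: The Cabal Seminar, Vol.~IV, Lect. Notes Log. 49, Cambridge Univ. Press, 2021, 66--95.

\bibitem{Steel} J.~R. Steel, \emph{A Comparison Process for Mouse Pairs}, Lect. Notes Log. 51, Cambridge Univ. Press, 2023.

\bibitem{Usuba} T.~Usuba, \emph{Local saturation of the non-stationary ideal over $\Pow_\kappa\lambda$}, Ann. Pure Appl. Logic 149 (2007), 100--123.

\bibitem{Vel} B.~Veli\v ckovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

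\end{thebibliography}

\end{document}
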